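\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Majority choosability by random recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring of a digraph is a \emph{majority coloring} if no vertex shares its color with more than half of its out-neighbors. Anholcer, Bosek, and Grytczuk deduced from a theorem on ranked colors that such a coloring can be chosen from any lists of size four. We give a short proof of their theorem: keep recoloring violating vertices at random, and look at the vertex that is recolored most often in expectation. The only tool is linearity of expectation. The size of the lists plays no role, so the same argument gives the extension to longer lists, previously obtained from the Perron--Frobenius theorem.
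\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D$ is a finite digraph without loops, and $d^+(v)$ is the size of the out-neighborhood $N^+(v)$ of a vertex $v$. In a \emph{majority coloring} of $D$, each vertex $v$ shares its color with at most $\frac12 d^+(v)$ out-neighbors. If such a coloring can be chosen from every assignment of $k$-element lists to the vertices, then $D$ is \emph{majority $k$-choosable}. Kreutzer, Oum, Seymour, van der Zypen, and Wood \cite{Kreutzer} found a majority $4$-coloring of every digraph and asked about lists. Anholcer, Bosek, and Grytczuk \cite{ABG} showed that lists of size four suffice. Their main theorem is stronger: each of the four colors at $v$ may carry its own bound, called its \emph{rank}, as long as the ranks add up to at least $2d^+(v)$.

We know of two earlier proofs of that theorem. The original one is an induction that narrows a list from four colors to two and later from two to one, adjusting the ranks at other vertices in between. The other goes back to Lov\'asz's minimization argument for undirected graphs \cite{Lovasz} and to a lemma of Ball (see \cite{Alon}). It weights the arcs by means of a Perron--Frobenius eigenvector. In this way Gir\~ao, Kittipassorn, and Popielarz \cite{Girao}, and independently Knox and \v{S}\'amal \cite{Knox}, obtained the fraction $2/k$ for lists of size $k$. Anholcer, Bosek, Grytczuk, Gutowski, Przyby{\l}o, and Zaj\k{a}c \cite{Correct} then extended the method to ranked lists of any size, and even to on-line coloring.

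Here we give a third proof, which needs neither the two-stage induction nor an eigenvector. It uses the most naive way to repair a coloring: a vertex that violates its constraint draws a random color. This procedure is not new. For proper colorings of undirected graphs it was analyzed by Bhartia et al.\ \cite{Bhartia} and by Chakrabarty and de Supinski \cite{Chakrabarty}, through the expected change of a global potential. It is related to the resampling algorithm of Moser and Tardos \cite{Moser}, and Anastos, Cooley, Kang, and Kwan \cite{Anastos} used recoloring processes to find majority $3$-colorings of random digraphs. Our contribution is the observation that in an arbitrary digraph it is enough to follow a single vertex, the one recolored most often.

\section{The results}

The main theorem of \cite{ABG} is the case $k=4$ of the following statement. As there, the ranks may have any sign.

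\begin{theorem}\label{main}
Let $k\geq1$. Let every vertex $v$ of a digraph $D$ have a list $L(v)$ of $k$ colors, with real ranks $r_v(x)$, $x\in L(v)$, such that
\begin{equation}\label{ranks}\tag{$\ast$}
\sum_{x\in L(v)}r_v(x)\geq 2d^+(v).
\end{equation}
Then $D$ has a coloring $c$ from these lists in which every vertex $v$ has at most $r_v(c(v))$ out-neighbors of color $c(v)$.
\end{theorem}

\begin{proof}
Given a coloring $c$ from the lists, let $n_v(x)$ count the out-neighbors of $v$ of color $x$, and call $n_v(c(v))-r_v(c(v))$ the \emph{excess} of $v$. Suppose that every such coloring has a vertex of positive excess. There are finitely many colorings, so the excesses lie in a bounded interval, and the positive ones are at least some $\varepsilon>0$.

Start from any coloring and repeat the following step $t$ times: pick a vertex of positive excess, by any fixed rule, and give it a uniformly random color from its list (possibly its old one). Let $m_u$ be the expected number of times that $u$ is picked. Fix a vertex $v$ with the largest $m_v$, and put $d=d^+(v)$. Whatever happened earlier, one step affects the excess of $v$ as follows.
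\begin{itemize}
\item If $v$ is picked, its excess falls from at least $\varepsilon$ to an expected value of
\[
\frac1k\sum_{x\in L(v)}\bigl(n_v(x)-r_v(x)\bigr)\leq\frac{d-2d}{k}=-\frac dk.
\]
\item If an out-neighbor of $v$ is picked, it draws the color of $v$ with probability at most $1/k$, so the excess of $v$ rises by at most $1/k$ in expectation.
\item If any other vertex is picked, the excess of $v$ does not change.
\end{itemize}
Hence the expected change in the excess of $v$ over all $t$ steps is at most
\begin{equation}\label{drift}
-\Bigl(\varepsilon+\frac dk\Bigr)m_v+\frac1k\sum_{u\in N^+(v)}m_u\leq-\varepsilon m_v,
\end{equation}
by the choice of $v$. But $m_v\geq t/|V(D)|$, so for large $t$ this contradicts the boundedness of the excesses.
\end{proof}

Equal ranks give the theorem of \cite{Girao,Knox}. Its cases $k=4$ and $k=3$ are the two corollaries in \cite{ABG}.

\begin{corollary}\label{equal}
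Every digraph can be colored from any lists of size $k$ so that each vertex $v$ shares its color with at most $\frac2k d^+(v)$ out-neighbors. In particular, all digraphs are majority $4$-choosable.
\end{corollary}

\begin{proof}
The ranks $r_v(x)=\frac2k d^+(v)$ satisfy (\ref{ranks}).
\end{proof}

The same computation shows that this coloring is found quickly.

\begin{corollary}
Let $D$ have $n$ vertices and maximum out-degree $\Delta$. From any initial coloring from the lists, random recoloring of violating vertices reaches a coloring as in Corollary~\ref{equal} after at most $k\Delta n$ recolorings in expectation.
\end{corollary}

\begin{proof}
Run the process for $t$ steps with ranks $\frac2k d^+(v)$, doing nothing once no excess is positive. Every excess is an integer multiple of $1/k$, so the bound (\ref{drift}) applies with $\varepsilon=1/k$. The excess of $v$ stays in an interval of length $d^+(v)\leq\Delta$, whence $m_v\leq k\Delta$. Thus $\sum_u m_u\leq k\Delta n$ for every $t$, and we let $t$ tend to infinity.
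\end{proof}

\section{Discussion}

The induction in \cite{ABG} deletes a vertex, reserves its two best colors, and lowers the ranks of these colors at its in-neighbors. One must then check (\ref{ranks}) for the smaller instance, average twice to color the deleted vertex, and verify that the earlier constraints survive. In the proof above, the digraph, the lists, and the ranks never change, and (\ref{ranks}) is used once, at one vertex. The factor $2$ also has a direct meaning: one $d^+(v)$ pays for the conflicts that $v$ creates by its own moves, and the other pays for those created by its out-neighbors, which on average move no more often than $v$. The induction does have the advantage of giving a deterministic algorithm. However, it needs lists of size $k^2$ to reach the fraction $1/k$, where Corollary~\ref{equal} needs $2k$.

Our argument may be seen as dual to the eigenvector method of \cite{Girao,Knox,Correct}. That method combines all vertices into one potential, for which it needs suitable positive weights. These come from the Perron--Frobenius theorem, after a perturbation or a reduction to strong components. Choosing the largest $m_v$ replaces all of these steps.

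Lists of different sizes cause no difficulty. Choose $v$ to maximize $m_v/|L(v)|$ instead of $m_v$. Then $m_v\geq t/\sum_u|L(u)|$, and (\ref{drift}) becomes
\[
-\Bigl(\varepsilon+\frac d{|L(v)|}\Bigr)m_v+\sum_{u\in N^+(v)}\frac{m_u}{|L(u)|}\leq-\varepsilon m_v.
\]
Positive weights on the arcs are handled by counting each out-neighbor with the weight of its arc. This recovers the result of \cite{Correct} on ranked choosability of digraphs, though not its on-line version.

The method does not give majority colorings from lists of size three. With $k=3$ and ranks $\frac12d^+(v)$, a move of $v$ is only guaranteed to lower its excess by $\varepsilon+d/6$ in expectation, while one move of each out-neighbor may add $d/3$ in total. So we leave open the conjecture with which \cite{ABG} ends.

\begin{conjecture}[Anholcer, Bosek, and Grytczuk]
Lists of size three always suffice for a majority coloring of a digraph.
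\end{conjecture}

\end{document}
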